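\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\renewcommand{\O}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gbar}{\overline{\mathfrak g}}
\newcommand{\abar}{\overline{\mathfrak a}}
\newcommand{\kbar}{\overline k}
\newcommand{\Vbar}{\overline V}
\newcommand{\Xbar}{\overline X}
\newcommand{\rhobar}{{\overline\rho}}
\newcommand{\chibar}{\overline\chi}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\cris}{{\mathrm{cris}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Symp}{Sp}
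\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Geometric Lifts by Averaging]{Geometric Lifts of Orthogonal and Symplectic Galois Representations by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booher proved that an odd orthogonal or symplectic mod $p$ Galois representation with large image has a geometric lift if it is Fontaine-Laffaille with distinct weights above $p$. We give a short proof. The necessary local lifts are obtained from lifts to $\GL_m$ by taking the midpoint of a lift and its twisted dual. This replaces both Fontaine-Laffaille theory with pairings and the study of nilpotent centralizers. The argument also doubles the permitted range of weights and needs no extension of coefficients.
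\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre's conjecture implies that an odd irreducible two-dimensional mod $p$ representation of $\Gal(\overline\QQ/\QQ)$ is the reduction of a geometric $p$-adic representation. Ramakrishna \cite{ram02} proved most cases of this consequence by Galois cohomology, and Booher \cite{booher} obtained the analogous result for symplectic and orthogonal groups. Most of Booher's work lies in two local constructions, one above $p$ and one, in the companion paper \cite{boohermr}, away from $p$. We show that both follow from the case of $\GL_m$ by an averaging argument of a few lines. We also prove the results for $\GL_m$ and give a shorter form of the global argument.

Let $K$ be a number field with absolute Galois group $\Gamma_K$ and decomposition groups $\Gamma_v$. Let $k$ be a finite field of characteristic $p$, and put $\O=W(k)$. Let $G$ be the split group $\GSp_m$ or $\GO_m$, with similitude character $\mu$, and let $G'$ be $\Symp_m$ or $\SO_m$ respectively. A continuous representation $\rhobar:\Gamma_K\to G(k)$ is \emph{odd} if $K$ is totally real and, for every $v\mid\infty$, the dimension of $H^0(\Gamma_v,\Lie G'_k)$ is the number of positive roots of $G'$.

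Suppose $p$ is unramified in $K$. We call $\rhobar$ \emph{Fontaine-Laffaille} at $v\mid p$ if $\rhobar|_{\Gamma_v}$ is torsion crystalline with weights in an interval $[a_v,b_v]$, where $b_v-a_v\le p-2$. It then has $m$ weights for each embedding $\tau$ of $K_v$ (see \S\ref{ss:fl}). A \emph{Fontaine-Laffaille lift} of $\mu\circ\rhobar$ is a lift $\nu:\Gamma_K\to\O^\times$ which is crystalline at each $v\mid p$, with weights $s_\tau$ matching those of $\rhobar$ in the sense that
\begin{equation}\label{eq:match}
 j\mapsto s_\tau-j\quad\text{permutes the $\tau$-weights of }\rhobar|_{\Gamma_v}.
\end{equation}

\begin{thm}\label{thm:main}
Let $G=\GSp_m$, or $G=\GO_m$ with $m\ne2$. Assume that $p\ge7$, that $p>m+1$, and that $p$ is unramified in $K$. Let $\rhobar:\Gamma_K\to G(k)$ be odd, with $G'(k)\subset\rhobar(\Gamma_K)$. Suppose that at each $v\mid p$ it is Fontaine-Laffaille, with pairwise distinct $\tau$-weights for every $\tau$. Let $\nu$ be a Fontaine-Laffaille lift of $\mu\circ\rhobar$. Then $\rhobar$ has a lift
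\[
 \rho:\Gamma_K\to G(\O),\qquad \mu\circ\rho=\nu,
\]
which is unramified outside a finite set of places and is crystalline with weights in $[a_v,b_v]$ at each $v\mid p$. In particular, $\rho$ is geometric.
\end{thm}

This contains \cite[Theorem 1.1]{booher}. That theorem assumes $p>\max(17,2(m-1))$, $b_v-a_v\le\frac{p-2}{2}$, and $m\not\equiv2\pmod4$ in the orthogonal case, and it allows a finite extension of $\O$.

\begin{remark}
Condition \eqref{eq:match} spells out a normalization which is implicit in the statement in \cite{booher} and is used in its proof (see \cite[Example 5.9]{booher}). It excludes replacing $\nu$ by its twist by the $(p-1)$st power of the cyclotomic character. It is forced by the conclusion, since $\rho$ has the same weights as $\rhobar$ and $\rho\simeq\rho^\vee\otimes\nu$. When $b_v-a_v\le\frac{p-2}{2}$, it holds as soon as $\nu$ has weights in the interval $[2a_v,2b_v]$ attached to $\rhobar\otimes\rhobar$; see Remark~\ref{rmk:match}.
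\end{remark}

\subsection{Earlier Work on Geometric Lifts}

Our global argument is Ramakrishna's, in the form given by Taylor \cite{taylor03} and extended to reductive groups by Patrikis \cite{patrikis16}. Fakhruddin, Khare, and Patrikis \cite{fkp} have a more elaborate method which, for large $p$, treats much smaller images, given local lifts. Lifts can also be produced from automorphy lifting theorems, as in \cite{blggt,bg}.

For $\GL_m$, the two local conditions we use are the Fontaine-Laffaille and minimally ramified conditions of Clozel, Harris, and Taylor \cite[\S2.4]{cht}; the first goes back to \cite{ram93}. Booher, extending unpublished work of Patrikis, transfers the first to $G$ by putting pairings on Fontaine-Laffaille modules. This needs compatibility of the integral theory with tensor products, which halves the range of weights. He transfers the second in \cite{boohermr} by proving that centralizers of suitable nilpotent elements are smooth over $\O$. Both constructions now have analogues for general reductive groups. Booher and Levin \cite{bl} use Kisin modules and affine Schubert varieties to prove smoothness of crystalline deformation rings, assuming that a crystalline lift exists. Booher, Cotner, and Tang \cite{bct} construct minimally ramified lifts through a theory of weakly reductive group schemes.

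The principle behind averaging is familiar: the fixed locus of an involution of a smooth scheme is smooth when $2$ is invertible \cite[\S3]{edixhoven}. So is the description of polarized deformations by a duality condition on deformations for $\GL_m$ (see for example \cite{allen}). Our contribution is to observe that together these make the two constructions for $G$ unnecessary.

\subsection{Overview of the Proof}

Write $g^*$ for the adjoint of a matrix with respect to the pairing defining $G$. A representation $\rho$ valued in $\GL_m$ lands in $G$ with similitude character $\nu$ exactly when it equals its twisted dual $\theta\rho=\nu\cdot(\rho^*)^{-1}$. Suppose $\rho$ is defined modulo $p^{n+1}$ and $\theta\rho\equiv\rho\pmod{p^n}$. Then
\[
 \tfrac12(\rho+\theta\rho)
\]
is again a representation, and it is fixed by $\theta$. If $\rho$ and $\theta\rho$ are both Fontaine-Laffaille, or both minimally ramified, then so is their midpoint. This is Lemma~\ref{lem:average}.

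It remains to see that $\theta$ preserves the two conditions for $\GL_m$, and to bound the tangent spaces from below. Above $p$ we do both after lifting to characteristic zero, where duals and tensor products cause no trouble (\S\ref{sec:fl}). Away from $p$ both come down to Jordan normal form (\S\ref{sec:mr}).

The global argument is in \S\ref{sec:ram}. We take Frobenius at the auxiliary places to lie on the coroot of a long root. This avoids the search for regular semisimple elements. A counting argument replaces the usual verification of linear disjointness.

Besides the Chebotarev density theorem and textbook results on local fields, classical groups, and representations, we use Galois duality (Fact~\ref{fact:duality}), the Fontaine-Laffaille equivalence (Fact~\ref{fact:fl}), and the Bloch-Kato dimension formula (Fact~\ref{fact:bk}). No result of \cite{booher,boohermr,cht,patrikis16} is assumed.

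\section{Deformations of Galois Representations}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Representations and cocycles are continuous. We put $\O_n=\O/p^n$ and $E=\O[\frac1p]$, write a bar for reduction modulo $p$, and write $h^i$ for $\dim H^i$. The mod $p$ cyclotomic character is $\chibar$.

At a finite place $v\nmid p$, let $q$ be the order of the residue field, $\phi$ an arithmetic Frobenius element, and $I_v$ the inertia group. Then $I_v=P_v\rtimes\ZZ_p$ with $P_v$ of order prime to $p$. A topological generator $t$ of $\ZZ_p$ satisfies $\phi t\phi^{-1}=t^q$ modulo $P_v$. By local class field theory $\nu(I_v)$ is finite. As $1+p\O$ is torsion-free, $\nu|_{I_v}$ is the Teichm\"uller lift of $\mu\circ\rhobar|_{I_v}$. In particular, $\nu$ is unramified at $v$ if $\rhobar$ is.

\subsection{The Groups and Their Lie Algebras}

We have $G=\{g: g^*g=\mu(g)\in\Gm\}$, and $\mu:G\to\Gm$ is smooth. The Lie algebra of its kernel, and of $G'$, is
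\[
 \g=\{Y\in\gl_m(\O):Y^*=-Y\}.
\]
The group $\Gamma_K$ acts on $\gl_m(k)$ through $\Ad\rhobar$. This action commutes with $*$, so $\gbar$ is a direct summand.

To include $\GO_4$ we use the following convention. If $G=\GO_4$ and $\rhobar(\Gamma_K)\subset G^\circ(k)$, the \emph{factors} of $\g$ are the two summands of $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. If $G=\GO_1$, then $\g=0$ and there are no factors. In all other cases the only factor is $\g$. Let $N(\fa)$ be the number of positive roots of a factor $\fa$, and put $\abar^D=\Hom_k(\abar,k(1))$.

\begin{lem}\label{lem:factors}
For each factor $\fa$, the $k[\Gamma_K]$-modules $\abar$ and $\abar^D$ are irreducible and have no invariants. Moreover $h^0(\Gamma_v,\abar)=N(\fa)$ for $v\mid\infty$.
\end{lem}

\begin{proof}
A root vector $X$ satisfies $(\ad X)^3=0$, so $2\ad X=\Ad\exp(X)-\Ad\exp(-X)$. Root vectors generate $\gbar$, so a $G'(k)$-stable subspace is an ideal. The Lie algebra $\gbar$ is simple unless $G=\GO_4$, and in that case elements outside $G^\circ$ exchange its two simple ideals. This gives irreducibility, and there are no invariants because $\dim\abar\ge3$.

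The last assertion is oddness when $\fa=\g$. When there are two factors, the two dimensions add up to $2$. Neither is zero, since $-1$ is not a Lie algebra automorphism of $\mathfrak{sl}_2$.
\end{proof}

\subsection{Local Conditions and Averaging}

Let $\rho$ be a lift of $\rhobar$, or of a restriction of $\rhobar$, to $\GL_m(\O_{n+1})$, where $n\ge1$. The lifts congruent to $\rho$ modulo $p^n$ are the $(1+p^nz)\rho$, where $z$ runs over the $1$-cocycles valued in $\gl_m(k)$. The formula
\[
 (\theta\rho)(\gamma)=\nu(\gamma)\,(\rho(\gamma)^*)^{-1}
\]
defines an involution on lifts, with $\theta\rho\simeq\rho^\vee\otimes\nu$, and
\begin{equation}\label{eq:theta}
 \theta\big((1+p^nz)\rho\big)=(1-p^nz^*)\,\theta\rho .
\end{equation}
We call the fixed points of $\theta$ \emph{polarized}; they are the $G$-valued lifts with similitude character $\nu$. If $\rho$ is polarized, then by \eqref{eq:theta} the lift $(1+p^nz)\rho$ is polarized exactly when $z$ takes values in $\gbar$.

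As in \cite{ram02} and \cite{fkp}, we only need lifts to the rings $\O_n$, so questions of representability do not arise.

\begin{defn}
Let $v$ be a finite place. A \emph{tower} at $v$ is a sequence $\cC=(\cC_n)_{n\ge1}$ of non-empty sets of lifts of $\rhobar|_{\Gamma_v}$ to $\GL_m(\O_n)$ such that reduction maps $\cC_{n+1}$ onto $\cC_n$. A $k$-subspace $L\subset H^1(\Gamma_v,\gl_m(k))$ is the \emph{tangent space} of $\cC$ if for all $n\ge 1$, all $\rho\in\cC_{n+1}$, and all cocycles $z$,
\[
 (1+p^nz)\rho\in\cC_{n+1}\iff[z]\in L.
\]
\end{defn}

\begin{defn}
A \emph{local condition} at $v$ is a tower $\cC_v$ of polarized lifts together with a $k$-subspace $L_v\subset H^1(\Gamma_v,\gbar)$, such that $(1+p^nz)\cC_{v,n+1}\subset\cC_{v,n+1}$ for all $n\ge1$ and all $\gbar$-valued cocycles $z$ with $[z]\in L_v$. Put $L_v(\fa)=L_v\cap H^1(\Gamma_v,\abar)$. The condition is \emph{large} if for every factor $\fa$
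\[
 \dim L_v(\fa)-h^0(\Gamma_v,\abar)\ \ge\
 \begin{cases}[K_v:\QQ_p]\,N(\fa)&\text{if }v\mid p,\\ 0&\text{if }v\nmid p.\end{cases}
\]
\end{defn}

\begin{lem}[Averaging]\label{lem:average}
Let $\cC$ be a tower with tangent space $L$, and suppose that $\theta$ preserves each $\cC_n$. Then the polarized members of $\cC$, together with $L\cap H^1(\Gamma_v,\gbar)$, form a local condition.
\end{lem}

\begin{proof}
The unique member of $\cC_1$ is polarized. Given a polarized $\rho_n\in\cC_n$, choose a lift $\rho\in\cC_{n+1}$. Then $\theta\rho\in\cC_{n+1}$ also lifts $\rho_n$, so $\theta\rho=(1+p^nz)\rho$ with $[z]\in L$. Applying $\theta$ and using \eqref{eq:theta} gives $z^*=z$. The midpoint $\rho'=(1+p^nz/2)\rho$ lies in $\cC_{n+1}$, lifts $\rho_n$, and satisfies
\[
 \theta\rho'=(1-p^nz/2)(1+p^nz)\rho=\rho'.
\]
So the polarized members form a tower. It is stable under the required cocycles by \eqref{eq:theta}.
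\end{proof}

\subsection{Global Deformations}

Let $S$ be a finite set of places containing those above $p$ and $\infty$ and those where $\rhobar$ ramifies. Let $\Gamma_S$ be the largest quotient of $\Gamma_K$ unramified outside $S$. Suppose a local condition is given at each finite $v\in S$. For $v\mid\infty$ put $L_v=0$; at these places $H^1$ and $H^2$ vanish, as $p$ is odd. For a factor $\fa$, let
\[
 \Sel(\fa)\subset H^1(\Gamma_S,\abar)\quad\text{and}\quad\Sel^\perp(\fa)\subset H^1(\Gamma_S,\abar^D)
\]
consist of the classes whose restriction at each $v\in S$ lies in $L_v(\fa)$, respectively in its annihilator under local Tate duality.

\begin{fact}[{\cite[Chapters VII and VIII]{nsw}; compare \cite[\S1]{taylor03}}]\label{fact:duality}
At a finite place not above $p$, the unramified cohomology groups $H^1_\nr$ of an unramified $k[\Gamma_v]$-module and of its Tate dual are exact annihilators. For any choice of subspaces $L_v(\fa)$, there is an exact sequence
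\begin{equation}\label{eq:pt}
 H^1(\Gamma_S,\abar)\to\bigoplus_{v\in S}\frac{H^1(\Gamma_v,\abar)}{L_v(\fa)}\to\Sel^\perp(\fa)^\vee\to H^2(\Gamma_S,\abar)\to\bigoplus_{v\in S}H^2(\Gamma_v,\abar).
\end{equation}
Since $\abar$ and $\abar^D$ have no global invariants, the Greenberg-Wiles formula reads
\begin{equation}\label{eq:gw}
 \dim\Sel(\fa)-\dim\Sel^\perp(\fa)=\sum_{v\in S}\big(\dim L_v(\fa)-h^0(\Gamma_v,\abar)\big).
\end{equation}
\end{fact}

\begin{prop}\label{prop:localglobal}
If $\Sel^\perp(\fa)=0$ for every factor $\fa$, then there is a polarized lift $\rho:\Gamma_S\to G(\O)$ such that $\rho|_{\Gamma_v}\bmod p^n$ lies in $\cC_{v,n}$ for all $n$ and all finite $v\in S$.
\end{prop}

\begin{proof}
Suppose we have such a lift $\rho_n$ modulo $p^n$, starting with $\rho_1=\rhobar$. At each finite $v\in S$ choose $\rho_v\in\cC_{v,n+1}$ lifting $\rho_n|_{\Gamma_v}$. As $\mu$ is smooth, the obstruction to a polarized lift of $\rho_n$ lies in $H^2(\Gamma_S,\gbar)$. It is locally trivial, hence zero by \eqref{eq:pt} for the factors of $\g$. Let $\rho'$ be a polarized lift of $\rho_n$ to $\O_{n+1}$, and write $\rho'|_{\Gamma_v}=(1+p^nz_v)\rho_v$. By \eqref{eq:pt} again, there is a cocycle $z:\Gamma_S\to\gbar$ with $[z|_{\Gamma_v}+z_v]\in L_v$ for all finite $v\in S$. Then $\rho_{n+1}=(1+p^nz)\rho'$ has the required properties. Take $\rho=\varprojlim\rho_n$.
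\end{proof}

\section{Simplifying Ramakrishna's Method}\label{sec:ram}

There are no dual Selmer groups to kill when $\g=0$, so in \S\S\ref{ss:aux}--\ref{ss:big} we assume $\g\neq0$.

\subsection{Ramakrishna's Condition for a Long Root}\label{ss:aux}

Fix a factor $\fa$, a long root $\alpha$ of $\fa$, and a generator $X$ of its root space. (If all roots have the same length, all count as long.) The coroot $\alpha^\vee:\Gm\to G'$ defines a grading
\[
 \g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad\g_2=\O X.
\]
Let $\lambda$ be the linear form on $\g$ which vanishes on $\g_i$ for $i\ne0$ and satisfies $[Y,X]=\lambda(Y)X$ for $Y\in\g_0$. It takes the value $2$ on $d\alpha^\vee(1)\in\fa$, and it vanishes on the other factor if there is one.

Call a finite place $w\nmid p$ \emph{auxiliary} for $\alpha$ if $\rhobar$ is unramified at $w$ and, for some choice of decomposition group,
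\[
 \rhobar(\phi)=s\,\alpha^\vee(c)\quad\text{with}\quad s,c\in k^\times,\quad c^2=q\ne1\text{ in }k.
\]
Then $\phi$ acts on $\gbar_i$ by $c^i$, which is $1$ only for $i=0$. So evaluation at $\phi$ identifies $H^1_\nr(\Gamma_w,\gbar)$ with $\gbar/(\phi-1)\gbar\simeq\gbar_0$. Let $L_w^0$ be the kernel of $\lambda$ on this space. Since $k\Xbar\simeq k(1)$, there is a cocycle $\xi:\Gamma_w/P_w\to k\Xbar$ with $\xi(\phi)=0$ and $\xi(t)=\Xbar$. Its class is ramified.

\begin{lem}\label{lem:aux}
At an auxiliary place there is a large local condition with $L_w=L_w^0\oplus k[\xi]$.
\end{lem}

\begin{proof}
Consider the polarized lifts $\rho:\Gamma_w/P_w\to G(\O)$ given by
\[
 \rho(\phi)=\Phi,\qquad\rho(t)=\exp(yX),
\]
where $y\in p\O$, and $\Phi\in G(\O)$ lifts $\rhobar(\phi)$ and satisfies $\mu(\Phi)=\nu(\phi)$ and $\Phi X\Phi^{-1}=qX$. One such $\Phi$ is $\sqrt{\nu(\phi)}\,\alpha^\vee(\sqrt q)$, with square roots lifting $s$ and $c$. Let $\cC_{w,n}$ consist of the reductions of the conjugates of these lifts under $\ker(G(\O)\to G(k))$. This is a tower.

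For $Y\in\g$ and $n\ge1$, the matrix $\exp(p^nY)$ lies in $G'(\O)$ and is congruent to $1+p^nY$ modulo $p^{n+1}$. Conjugating by it changes $\rho\bmod p^{n+1}$ by an arbitrary coboundary. If $Y\in\g_0$, $\lambda(Y)=0$, and $x\in\O$, we may also replace $(\Phi,y)$ by $(\exp(p^nY)\Phi,\,y+p^nx)$. This changes $\rho\bmod p^{n+1}$, and each of the above conjugates, by the cocycle with $\phi\mapsto\overline Y$ and $t\mapsto\overline x\Xbar$. These cocycles represent all of $L_w$, so we have a local condition.

The space $L_w(\fa)$ contains $[\xi]$ and a hyperplane of $H^1_\nr(\Gamma_w,\abar)$. For any other factor $\fa'$, the space $L_w(\fa')$ contains $H^1_\nr(\Gamma_w,\abar')$. As $\dim H^1_\nr=h^0$, the condition is large.
\end{proof}

\subsection{Representations with Big Image}\label{ss:big}

Let $F$ be the fixed field of $\ker\rhobar\cap\ker\chibar$.

\begin{lem}\label{lem:elements}
There are $c\in\FF_p^\times$ and $\gamma_0,\gamma\in\Gamma_K$ such that
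\[
 \chibar(\gamma_0)=\chibar(\gamma)=c^2\ne1,\qquad\rhobar(\gamma_0)\in k^\times,\qquad\rhobar(\gamma)\in k^\times\alpha^\vee(c).
\]
\end{lem}

\begin{proof}
Let $\Omega\subset G'(k)$ be generated by the root groups. It is $\Symp_m(k)$ or the kernel of the spinor norm, so it has index at most $2$. It contains $\alpha^\vee(k^\times)$. It is generated by elements of order $p$, so it lies in $\rhobar(\ker\chibar)$, which is normal of index prime to $p$ in $\rhobar(\Gamma_K)$.

As $p$ is unramified in $K$, there is $\delta\in\Gamma_K$ such that $\chibar(\delta)$ generates $\FF_p^\times$. Put $c=\chibar(\delta)^2$; then $c^2\ne1$ because $p\ge7$. For $g=\rhobar(\delta)$ we have $g^2/\mu(g)\in G'(k)$, so $g^4\in k^\times\Omega$. Multiplying $\delta^4$ by suitable elements of $\ker\chibar$ gives $\gamma_0$ and $\gamma$.
\end{proof}

\begin{lem}\label{lem:h1}
We have $H^1(\Gal(F/K),\abar)=H^1(\Gal(F/K),\abar^D)=0$.
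\end{lem}

\begin{proof}
The element $\gamma_0$ is central in $\Gal(F/K)$ and acts on $\abar^D$ by the scalar $c^2\ne1$. So the second group vanishes.

For the first we use the method of Cline, Parshall, and Scott \cite{cps}. Let $B=TU$ be the group of $k$-points of the standard Borel subgroup of $G'$, and let $\fn\subset\mathfrak b\subset\gbar$ be the Lie algebras of its unipotent radical and of the Borel subgroup. The kernel of $\Gal(F/K)\to\rhobar(\Gamma_K)$ has order prime to $p$, and $B$ has index prime to $p$ in $\rhobar(\Gamma_K)$. So it suffices to prove $H^1(B,\gbar)=0$.

Let $\ell$ be the rank of $G'$ and $\#k=p^f$. In the standard basis of the character lattice $\ZZ^\ell$, each weight $\beta$ of $\g$ has coordinates in $[-2,2]$. We have $H^1(B,k(\beta))=\Hom_T(U,k(\beta))$, and $U$ is generated by the root groups $U_\delta\simeq k$ with $\delta$ simple. An additive map $U_\delta\to k(\beta)$ is uniquely of the form $x\mapsto\sum_{0\le i<f}c_ix^{p^i}$. If it is $T$-equivariant and $c_i\ne0$, then $p^i\delta\equiv\beta\pmod{p^f-1}$. Since $2p^{f-1}+2<p^f-1$, this forces $p^i\delta=\beta$, so $i=0$ and $\beta=\delta$. Thus $h^1(B,k(\beta))\le1$, and it is zero unless $\beta$ is a simple root.

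Filtering by weights gives $h^1(B,\fn)\le\ell$ and $H^1(B,\gbar/\fn)=0$. Also $\gbar^B=0$: a $T$-invariant vector lies in the Cartan subalgebra, and if it is $U$-invariant it is killed by every simple root. We get an exact sequence
\[
 0\to(\gbar/\fn)^B\to H^1(B,\fn)\to H^1(B,\gbar)\to0.
\]
Its first term contains $\mathfrak b/\fn$, which has dimension $\ell$. Hence $H^1(B,\gbar)=0$.
\end{proof}

\begin{prop}\label{prop:kill}
Suppose the local conditions at the finite places of $S$ are large. After adding finitely many auxiliary places to $S$, with the conditions of Lemma~\ref{lem:aux}, we have $\Sel^\perp(\fa)=0$ for every factor $\fa$.
\end{prop}

\begin{proof}
Suppose a cocycle $\psi'$ represents a non-zero class in $\Sel^\perp(\fa)$. By largeness and Lemma~\ref{lem:factors}, the right side of \eqref{eq:gw} is at least
\[
 \sum_{v\mid p}[K_v:\QQ_p]N(\fa)-\sum_{v\mid\infty}N(\fa)=0.
\]
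So some cocycle $\psi$ represents a non-zero class in $\Sel(\fa)$. Choose $\alpha$, $X$, $\lambda$, and $\gamma$ as above for this factor, and let $\lambda':\abar^D\to k$ be evaluation at $\Xbar$.

By Lemma~\ref{lem:h1}, $\psi$ and $\psi'$ restrict to non-zero $\Gamma_K$-equivariant homomorphisms on $\Gamma_F$. By irreducibility, their images span $\abar$ and $\abar^D$ over $k$. So $\lambda\psi$ and $\lambda'\psi'$ are non-zero homomorphisms $\Gamma_F\to k$. For $h\in\Gamma_F$ we have $\psi(h\gamma)=\psi(h)+\psi(\gamma)$, and likewise for $\psi'$. Hence each of the equations $\lambda\psi(h\gamma)=0$ and $\lambda'\psi'(h\gamma)=0$ holds on a subset of $\Gamma_F$ of measure at most $1/p$. Choose $h$ satisfying neither. By the Chebotarev density theorem there is a place $w\notin S$ with a Frobenius element $\phi$ at which $\rhobar$, $\chibar$, $\psi$, and $\psi'$ take the same values as at $h\gamma$. Then $w$ is auxiliary, and
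\[
 \lambda\psi(\phi)\ne0,\qquad\lambda'\psi'(\phi)\ne0.
\]

The first inequality says that the class of $\psi|_{\Gamma_w}$ is not in $L^0_w$. The second implies that $\psi'|_{\Gamma_w}$ pairs non-trivially with $\xi$. Indeed, $\lambda'$ is Tate dual to the inclusion $k(1)\simeq k\Xbar\subset\abar$ of $\Gamma_w$-modules. The class of $\lambda'\psi'|_{\Gamma_w}$ spans $H^1_\nr(\Gamma_w,k)$, so its annihilator is $H^1_\nr(\Gamma_w,k(1))$, and $\xi$ is ramified.

Now add $w$ to $S$. Imposing the subspace $H^1_\nr(\Gamma_w,\abar)$ at $w$ recovers the old Selmer and dual Selmer groups. Shrinking this subspace to its intersection with $L^0_w$ lowers both $\dim\Sel(\fa)$ and the right side of \eqref{eq:gw} by one, so it leaves $\Sel^\perp(\fa)$ unchanged. Enlarging it to $L_w(\fa)$ then replaces $\Sel^\perp(\fa)$ by a subspace not containing $[\psi']$. The dual Selmer group of another factor $\fa'$ does not grow, since $L_w(\fa')$ contains the unramified classes. All conditions are still large, so we conclude by induction on $\sum_\fa\dim\Sel^\perp(\fa)$.
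\end{proof}

\subsection{Choosing Local Conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ consist of the places above $p$ and $\infty$ and those where $\rhobar$ ramifies. Propositions~\ref{prop:fl} and~\ref{prop:mr} below give large local conditions at the finite places of $S$. Enlarge $S$ using Proposition~\ref{prop:kill}. Then Proposition~\ref{prop:localglobal} gives a lift $\rho:\Gamma_S\to G(\O)$ with $\mu\circ\rho=\nu$. By Proposition~\ref{prop:fl}, it is crystalline with weights in $[a_v,b_v]$ at each $v\mid p$.
\end{proof}

\section{Fontaine-Laffaille Deformations}\label{sec:fl}

Fix $v\mid p$ and write $[a,b]=[a_v,b_v]$. Let $W$ be the ring of integers of $K_v$ and $\sigma$ its Frobenius. We give the cyclotomic character weight $-1$.

\subsection{Fontaine-Laffaille Theory without Pairings}\label{ss:fl}

Let $\cR$ be the category of \emph{torsion crystalline} $\ZZ_p[\Gamma_v]$-modules with weights in $[a,b]$. Its objects are the quotients $\Lambda'/\Lambda$ of stable lattices in crystalline representations with weights in $[a,b]$. It is closed under finite direct sums and subquotients.

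Let $\MF$ be the category of $W$-modules $M$ of finite length equipped with submodules
\[
 M=M^a\supset M^{a+1}\supset\dots\supset M^{b+1}=0
\]
and $\sigma$-semilinear maps $\varphi^i:M^i\to M$ such that $\varphi^i|_{M^{i+1}}=p\varphi^{i+1}$ and $\sum_i\varphi^i(M^i)=M$.

\begin{fact}[{\cite{fl}; see \cite[\S4]{bk}, \cite[\S3]{bm}, \cite[\S2]{hattori}}]\label{fact:fl}
The category $\MF$ is abelian, and the functors $M\mapsto M^i$ are exact. As $b-a\le p-2$, there is an exact $\ZZ_p$-linear equivalence $T_\cris:\MF\to\cR$. If $\Lambda$ is a $\Gamma_v$-lattice with $\Lambda/p^n\in\cR$ for all $n$, then $\Lambda[\frac1p]$ is crystalline, and there is a functorial isomorphism of filtered modules
\[
 D_\cris(\Lambda[\tfrac1p])\simeq\big(\varprojlim T_\cris^{-1}(\Lambda/p^n)\big)[\tfrac1p].
\]
\end{fact}

Put $A=W\otimes_{\ZZ_p}\O$, a finite product of discrete valuation rings with uniformizer $p$. A finite module $N$ over $\O_n$ or $A/p^n$ is projective exactly when
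\begin{equation}\label{eq:free}
 N\xrightarrow{\,p^{n-1}\,}N\xrightarrow{\ p\ }N\quad\text{is exact.}
\end{equation}
Suppose $V=T_\cris(M)$ is a representation on a free $\O_n$-module. Then $\O$ acts on $M$ by functoriality. By exactness and \eqref{eq:free}, each $\gr^iM$ is projective over $A/p^n$.

An embedding $\tau:W\to W(\kbar)$ determines a maximal ideal of $A$. The rank of $\gr^iM$ at this ideal is the multiplicity of $i$ as a \emph{$\tau$-weight} of $V$. It is unchanged by reduction modulo $p$. So by Fact~\ref{fact:fl}, an $\O$-lattice in a crystalline representation with weights in $[a,b]$ has the same $\tau$-weights as its reduction.

\subsection{Liftability}

Let $\cC_n$ be the set of lifts of $\rhobar|_{\Gamma_v}$ to $\GL_m(\O_n)$ whose underlying module lies in $\cR$. The next lemma is in substance due to \cite{ram93} and \cite[\S2.4.1]{cht}.

\begin{lem}\label{lem:fltower}
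The sequence $\cC$ is a tower. It has a tangent space $L$, consisting of the classes $[z]$ for which the module $\Vbar_z$ underlying $(1+\varepsilon z)\rhobar:\Gamma_v\to\GL_m(k[\varepsilon]/\varepsilon^2)$ lies in $\cR$.
\end{lem}

\begin{proof}
Let $V=T_\cris(M)$ underlie a member of $\cC_n$. As the $\gr^iM$ are projective, we may write $M=\bigoplus M_i$ as an $A$-module, with $M^j=\bigoplus_{i\ge j}M_i$. Giving the maps $\varphi^j$ is then the same as giving one surjective $(\sigma\otimes1)$-semilinear map $f:M\to M$, by the rule $\varphi^j|_{M_i}=p^{i-j}f|_{M_i}$.

Lift each $M_i$ to a projective $A/p^{n+1}$-module $M_i'$. By projectivity, $f$ lifts to a semilinear endomorphism of $M'=\bigoplus M_i'$, which is surjective by Nakayama's lemma. This makes $M'$ an object of $\MF$ with $\O$-action, and $M'/p^n\simeq M$. By exactness and \eqref{eq:free}, $T_\cris(M')$ is free over $\O_{n+1}$ and lifts $V$. So $\cC$ is a tower.

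Now let $\rho\in\cC_{n+1}$, and let $V$ and $V_z$ underlie $\rho$ and $(1+p^nz)\rho$. The ring isomorphism
\[
 \O_{n+1}\times_k k[\varepsilon]/\varepsilon^2\simeq\O_{n+1}\times_{\O_n}\O_{n+1},\qquad(x,\overline x+\varepsilon y)\mapsto(x,x+p^ny),
\]
carries $(\rho,(1+\varepsilon z)\rhobar)$ to $(\rho,(1+p^nz)\rho)$. The resulting module embeds in both $V\oplus\Vbar_z$ and $V\oplus V_z$, and it maps onto both $\Vbar_z$ and $V_z$. Hence $V_z\in\cR$ if and only if $\Vbar_z\in\cR$.

Applying this to $\rho$ and then to $(1+p^nz)\rho$ shows that the set of such $z$ is closed under addition. It contains $0$. The isomorphism class of $\Vbar_z$ does not change if we scale $z$ by $k^\times$ or add a coboundary. So $L$ is a well-defined subspace.
\end{proof}

\begin{lem}\label{lem:fltheta}
The involution $\theta$ preserves each $\cC_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fltower} and Fact~\ref{fact:fl}, a member of $\cC_n$ is the reduction of a crystalline $\rho:\Gamma_v\to\GL_m(\O)$ with the same weights as $\rhobar$. Then $\theta\rho\simeq\rho^\vee\otimes\nu$ is crystalline, and by \eqref{eq:match} its weights lie in $[a,b]$. So its reduction modulo $p^n$ lies in $\cC_n$.
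\end{proof}

\begin{remark}\label{rmk:match}
Suppose $\nu$ is any crystalline lift of $\mu\circ\rhobar|_{\Gamma_v}$ such that $[2a,2b]$ and the $s_\tau$ lie in one interval of length $p-2$. Then \eqref{eq:match} is automatic. Indeed, Lemma~\ref{lem:fltower} does not involve $\nu$, so we may take $\rho$ as in the last proof. For each $\tau$, the $\tau$-weights of $\rho\oplus\theta\rho$ differ by at most $\max(b-a,\,s_\tau-2a,\,2b-s_\tau)\le p-2$. After enlarging $k$ and twisting by a product of Lubin-Tate characters, all the weights lie in $[0,p-2]$. The two twisted lattices have the same reduction, hence the same $\tau$-weights.
\end{remark}

\subsection{Tangent Space}

\begin{fact}[{\cite[\S3.7 and Corollary 3.8.4]{bk}}]\label{fact:bk}
Let $V$ be a crystalline $E$-representation of $\Gamma_v$. The classes of crystalline extensions of $E$ by $V$ form a subspace $H^1_f(\Gamma_v,V)$ of dimension $h^0(\Gamma_v,V)+\dim_E(D_\cris(V)/\Fil^0)$.
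\end{fact}

The last term is the number of negative $\tau$-weights of $V$, summed over $\tau$.

\begin{prop}\label{prop:fl}
The polarized members of $\cC$, together with $L\cap H^1(\Gamma_v,\gbar)$, form a large local condition. Every inverse limit of them is crystalline with weights in $[a,b]$.
\end{prop}

\begin{proof}
They form a local condition by Lemmas~\ref{lem:average}, \ref{lem:fltower}, and~\ref{lem:fltheta}. The last assertion follows from Fact~\ref{fact:fl}.

Choose such an inverse limit $\rho:\Gamma_v\to G(\O)$. It acts on each factor $\fa$, and $\fa_E=\fa\otimes E\subset\rho\otimes\rho^\vee\otimes E$ is crystalline. For each $\tau$, the Hodge-Tate cocharacter of $\rho$ has distinct weights on the standard representation of $G$. Every root is a difference of two distinct weights of that representation, so no root vanishes on this cocharacter. Hence $\fa_E$ has exactly $N(\fa)$ negative $\tau$-weights.

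Let $Z$ be the $\O$-module of cocycles $\Gamma_v\to\fa$ with class in $H^1_f(\Gamma_v,\fa_E)$. It is finite free. The coboundaries valued in $\fa_E$ have dimension $\rk\fa-h^0(\Gamma_v,\fa_E)$, so Fact~\ref{fact:bk} gives
\[
 \rk Z=\rk\fa+[K_v:\QQ_p]N(\fa).
\]
If $z\in Z$ vanishes modulo $p$, then $z/p\in Z$. Thus $Z/pZ$ embeds in the space of $\abar$-valued cocycles. For $z\in Z$, the self-extension $(1+\varepsilon z)\rho$ of $\rho$ is crystalline, since it arises from the extension defined by $z$ by tensoring with $\rho$ and pushing out. Its weights lie in $[a,b]$, so $[\overline z]\in L$ by Lemma~\ref{lem:fltower}. Finally, the $\abar$-valued coboundaries have dimension $\rk\fa-h^0(\Gamma_v,\abar)$. Therefore
\[
 \dim\big(L\cap H^1(\Gamma_v,\abar)\big)\ge h^0(\Gamma_v,\abar)+[K_v:\QQ_p]N(\fa).\qedhere
\]
\end{proof}

\section{Minimally Ramified Deformations}\label{sec:mr}

Fix a finite place $v\nmid p$. We construct the minimally ramified lifts to $\GL_m$ of \cite[\S2.4.4]{cht}. As in the outline in \cite[\S1.2]{bct}, we describe them through a distinguished lift of inertia. Put $\Delta=\rhobar(P_v)$, a finite group of order prime to $p$.

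\subsection{Lifting Inertia}

\begin{lem}
The element $u=\rhobar(t)$ centralizes $\Delta$.
\end{lem}

\begin{proof}
The order $e$ of $u$ is a power of $p$. The $\Delta$-module $\kbar^m$ is semisimple, and $u$ permutes the isomorphism classes of its simple summands. There are fewer than $p$ of these, so each is fixed. Each lifts uniquely to $W(\kbar)$, giving an absolutely irreducible representation $\pi$ of dimension $d\le m$ over $E'=W(\kbar)[\frac1p]$. So there is $g\in\GL_d(E')$ with $\pi(uxu^{-1})=g\pi(x)g^{-1}$ for all $x\in\Delta$.

Then $g^e$ is a scalar $c$, and $c^d=(\det g)^e$. As $d$ is prime to $e$, the scalar $c$ is an $e$th power, and we may rescale $g$ so that $g^e=1$. Over $E'$, every irreducible factor of $x^e-1$ other than $x-1$ has degree at least $p-1>d$. Hence $g=1$. Thus $uxu^{-1}$ and $x$ agree on each simple summand of $\kbar^m$, and so are equal.
\end{proof}

It follows that $I_v/(P_v\cap\ker\rhobar)=\Delta\times\ZZ_p$. Conjugation by $\phi$ preserves both factors. Let $J_i=\O[t]/(t-1)^i$ be the unipotent Jordan block of size $i$, viewed as a representation of $\ZZ_p$. Call a representation of $I_v$ over $\O$ \emph{standard} if it is isomorphic to a finite direct sum of modules $Q\otimes J_i$, with $Q$ an $\O[\Delta]$-lattice.

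\begin{lem}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item The representation $\rhobar|_{I_v}$ has a standard lift $r:I_v\to\GL_m(\O)$.
\item If $r$ is standard, so are $r^\vee\otimes\nu$ and $r^\phi:x\mapsto r(\phi x\phi^{-1})$.
\item If $r$ and $r'$ are standard, then $\Hom_{I_v}(r,r')\to\Hom_{I_v}(r/p^n,r'/p^n)$ is surjective for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $k^m=\bigoplus\overline Q\otimes_{k_Q}\Hom_\Delta(\overline Q,k^m)$, where $\overline Q$ runs over the simple $k[\Delta]$-modules and $k_Q$ is the finite field $\End_\Delta\overline Q$. The element $t$ acts unipotently on each multiplicity space. Its Jordan form over $k_Q$ expresses $k^m$ as a sum of modules $\overline Q\otimes_k\overline J_i$. Each $\overline Q$ lifts to $\O$, as $p\nmid\#\Delta$.

(2) On the dual of $J_i$, and on its twist by $t\mapsto t^q$, the element $t$ acts unipotently with a single Jordan block modulo $p$. By Nakayama's lemma these modules are cyclic, hence isomorphic to $J_i$. The character $\nu|_{I_v}$ is the Teichm\"uller lift of $\mu\circ\rhobar|_{I_v}$, so it factors through $\Delta$.

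(3) We may take $r=Q\otimes J_i$ and $r'=Q'\otimes J_j$. Over $\O$ or over $\O_n$, the equivariant maps are the invariants in $\Hom(Q,Q')\otimes\Hom(J_i,J_j)$. The $\Delta$-invariants of the first factor are cut out by an idempotent, so they are free and commute with reduction. The $t$-invariants of the second form the kernel of $(t-1)^i$ on $J_j$. Over either ring this kernel is $(t-1)^{\max(j-i,0)}J_j$, so it too commutes with reduction.
\end{proof}

\subsection{Liftability and Tangent Space}

Fix $r$ as in Lemma~\ref{lem:standard}(1). Let $\cC_n$ now be the set of lifts $\rho$ of $\rhobar|_{\Gamma_v}$ to $\GL_m(\O_n)$ such that $\rho|_{I_v}\simeq r\bmod p^n$.

\begin{prop}\label{prop:mr}
The polarized members of $\cC$, together with $H^1_\nr(\Gamma_v,\gbar)$, form a large local condition.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:average}. When considering a given $\rho\in\cC_n$, we may conjugate $r$ so that $\rho|_{I_v}=r\bmod p^n$.

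First, $\rho(\phi)$ is an isomorphism from $r$ to $r^\phi$ modulo $p^n$. By Lemma~\ref{lem:standard} it lifts to an isomorphism $\Phi:r\to r^\phi$. Sending $\phi$ to $\Phi$ extends $r$ to a representation of $\Gamma_v=I_v\rtimes\widehat\ZZ$ lifting $\rho$. So $\cC$ is a tower.

Next let $\rho\in\cC_{n+1}$ and let $z$ be a cocycle. If $z|_{I_v}$ is a coboundary, then $(1+p^nz)\rho$ and $\rho$ are conjugate on $I_v$, so $(1+p^nz)\rho\in\cC_{n+1}$. Conversely, suppose $(1+p^nz)r\equiv grg^{-1}\pmod{p^{n+1}}$ on $I_v$. Then $g$ is an automorphism of $r$ modulo $p^n$, which lifts to an automorphism of $r$ by Lemma~\ref{lem:standard}(3). Dividing by this lift, we may assume $g\equiv1\pmod{p^n}$, and then $z|_{I_v}$ is a coboundary. So $\cC$ has tangent space $H^1_\nr(\Gamma_v,\gl_m(k))$.

Finally, $r$ and $\theta r$ are standard and have the same reduction. Lifting the identity map by Lemma~\ref{lem:standard}(3) gives $\theta r\simeq r$, so $\theta$ preserves $\cC_n$.

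Lemma~\ref{lem:average} now gives the local condition. It is large because $\dim H^1_\nr(\Gamma_v,\abar)=h^0(\Gamma_v,\abar)$.
\end{proof}

\end{document}
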